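\documentclass[10pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm,right=2.5cm,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mot}{\mathrm{mot}}
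\newcommand{\syn}{\mathrm{syn}}
\newcommand{\cla}{\mathrm{cla}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\fib}{fib}
\newcommand{\stacks}[1]{\cite[Tag~#1]{Sta}}

\title{\large\textbf{THE BEILINSON--LICHTENBAUM PHENOMENON VIA HENSEL'S LEMMA}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bouis and Kundu which identifies, on ind-smooth schemes over an arbitrary valuation ring, motivic cohomology modulo $p^k$ with a truncation of syntomic cohomology. The proof uses no presentation lemma. Instead, we restrict a cohomology class to one explicit monomial curve, and extend it from there to the projective line by Hensel's lemma.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

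\section{Introduction}

According to the conjectures of Beilinson and Lichtenbaum, weight-$i$ motivic cohomology with finite coefficients should be obtained from its \'etale counterpart by truncating locally in degree $i$. For Bloch's cycle complexes, this is known on smooth schemes over a field \cite{GL00,GL01,Voe11} and over a Dedekind domain \cite{Gei04}.

Elmanto--Morrow \cite{EM23}, over a field, and Bouis \cite{Bou24,Bou25}, in general, have since attached motivic complexes $\Z(i)^{\mot}(X)$ to all quasi-compact quasi-separated (qcqs) schemes $X$. Modulo $p^k$, the role of \'etale cohomology is played by the syntomic complexes $\Z/p^k(i)^{\syn}$ of Bhatt--Lurie \cite{BL22}. The purpose of this article is to give a simpler proof of the following result of Bouis and Kundu \cite[Theorems~B and~5.1]{BK25}, in its full generality.

\begin{theoremintro}[See Theorem~\ref{thm:BL}]\label{intro:BL}
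Let $p$ be a prime number, and let $i\geqslant 0$ and $k\geqslant 1$. If a scheme $X$ is ind-smooth over a valuation ring, or more generally over a Pr\"ufer ring, then the comparison map
$$\big(L_{\Nis}\tau^{\leqslant i}\Z/p^k(i)^{\syn}\big)(X)\longrightarrow \Z/p^k(i)^{\mot}(X)$$
is an equivalence in $\D(\Z/p^k)$.
\end{theoremintro}

As in \cite{BK25}, the integral comparison with algebraic cycles \cite[Theorem~A]{BK25} follows.

\begin{corollaryintro}[See Corollary~\ref{cor:Bloch}]\label{intro:Bloch}
On ind-smooth schemes over a Dedekind domain, $\Z(i)^{\mot}$ agrees with the Zariski sheafification of Bloch's cycle complex $z^i(-,\bullet)[-2i]$, for every $i\geqslant 0$.
\end{corollaryintro}

The content of Theorem~\ref{intro:BL} is that $\Z/p^k(i)^{\mot}$ vanishes in degrees greater than $i$ on the henselian local rings of $X$. On henselian valuation rings this vanishing is formal. The strategy of Elmanto--Morrow \cite[Section~6]{EM23} and Bouis--Kundu, which we keep, is to reduce to that case by means of the $\PP^1$-bundle formula.

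In both articles, the reduction rests on Gabber's presentation lemma \cite{Gab94a,CTHK97}. Nisnevich-local forms of this lemma over a base were obtained in \cite{SS18,DHKY21,Dru19}. Bouis and Kundu prove the most general one, by spreading out from the special fibre the theorem of Gabber over infinite fields and that of Hogadi--Kulkarni \cite{HK20} over finite fields. They then conclude through a Gersten injectivity theorem for sheaves of pointed sets, and a d\'evissage over semilocal Pr\"ufer domains.

Our observation is that the smooth scheme need not be presented at all. Suppose that it has \'etale coordinates $x_1,\dots,x_d$, and that a class vanishes off a hypersurface $f(x)=0$, with $f$ nonzero on the special fibre. To compute the value of the class at a point with coordinates $a_1,\dots,a_d$ in a henselian local ring $R$, we restrict it to the germ of the curve
$$t\longmapsto \big(a_1+t,\ a_2+t^N,\ \dots,\ a_d+t^{N^{d-1}}\big),\qquad N>\deg f.$$
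On this germ, Hensel's lemma replaces $f$ by a monic polynomial in $t$. The class therefore extends by zero to $\PP^1_R$, and its value at $0$ equals its value at $\infty$, which is zero. No general position argument is involved, so finite residue fields need no separate treatment. Together with an induction on the rank of a valuation ring, this gives the following criterion.

\begin{theoremintro}[See Theorem~\ref{thm:criterion}]\label{intro:criterion}
Let $F$ be a finitary Nisnevich sheaf of complexes on qcqs schemes, such that the sections $0$ and $\infty$ of $\PP^1$ induce the same map on the cohomology groups of $F$. If $\HH^{j-1}F$ and $\HH^jF$ vanish on henselian valuation rings, then $\HH^jF$ vanishes on henselian local ind-smooth algebras over Pr\"ufer rings.
\end{theoremintro}

Theorem~\ref{intro:criterion} is proved from standard commutative algebra in Sections~\ref{sec:curve} and~\ref{sec:valuation}. It gives the required vanishing in degrees at least $i+2$. In degree $i+1$, the vanishing holds for all henselian local rings, by a brief rigidity argument of Bouis that we reproduce. The properties of motivic and syntomic cohomology that we take as given for Theorem~\ref{intro:BL} are listed in Section~\ref{sec:review}. None of them involves a smoothness hypothesis, and no result of \cite{BK25} is used.

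The individual ingredients have a long history. Passing to a curve with a section over the local ring itself is Quillen's idea \cite[\S7]{Qui73}. It was adapted to discrete valuation rings by Gillet--Levine \cite{GiL87}, and Panin \cite{Pan17} proves a moving lemma in this spirit over a field, without Gabber's lemma. Extending a class to $\PP^1$ and evaluating it at infinity is Gabber's argument, as axiomatised in \cite{CTHK97}. The exponents $N^r$ are those of Kronecker's substitution and of Nagata's proof of Noether normalisation; similar weights are combined with henselian decomposition in \cite[Section~4.1]{Hur26} to move supports over a field. Finally, our use of Hensel's lemma is the polynomial case of henselian Weierstrass preparation \cite{BC22,MB23}.

\subsection*{Notation.}

Complexes are graded cohomologically. A presheaf is \emph{finitary} if it preserves filtered colimits of rings. We write $L_{\Nis}$ and $L_{\cdh}$ for Nisnevich and cdh sheafification, and extend sheaves from qcqs schemes to all schemes by Zariski descent.

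A \emph{Pr\"ufer ring} is a finite product of domains whose local rings are valuation rings. An algebra is \emph{ind-smooth} if it is a filtered colimit of smooth algebras, and a scheme is ind-smooth if it is Zariski-locally the spectrum of such an algebra. Ind-smoothness passes to \'etale algebras and to filtered colimits, hence to henselian local rings.

The maximal ideal of a local ring $R$ is denoted by $\m_R$. A polynomial over $R$ is \emph{primitive} if it is nonzero modulo $\m_R$. If $R$ is henselian, $R\{t\}$ is the henselisation of the local ring of $R[t]$ at $(\m_R,t)$, and $\mathrm{ev}_0\colon R\{t\}\to R$ is the $R$-algebra map sending $t$ to $0$.

\section{Nisnevich-local effacement along a curve}\label{sec:curve}

In this section, we prove the statement that takes the place of the presentation lemma (Proposition~\ref{prop:curve}).

Here and in Section~\ref{sec:valuation}, we fix an integer $j$ and a finitary Nisnevich sheaf $F\colon \mathrm{Sch}^{\mathrm{qcqs,op}}\to\D(\Z)$. We write $\HH^j(Y)=\HH^j(F(Y))$, and $\HH^j(A)=\HH^j(\Spec A)$ for a ring $A$. A ring map and the map that it induces on $\HH^j$ are denoted by the same letter. We assume that
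\begin{equation}\label{eq:P1}\tag{$\ast$}
0^\ast=\infty^\ast\colon \HH^j(\PP^1_R)\longrightarrow \HH^j(R)\quad\text{for every henselian local ring } R.
\end{equation}

For a locally principal closed subscheme $Z\subseteq Y$, let $\HH^j_Z(Y)$ be the $j^{\text{th}}$ cohomology group of the fibre of $F(Y)\to F(Y\setminus Z)$, so that there is an exact sequence
$$\HH^{j-1}(Y\setminus Z)\longrightarrow \HH^j_Z(Y)\longrightarrow \HH^j(Y)\longrightarrow \HH^j(Y\setminus Z).$$
For a $Y$-scheme $U$, the group $\HH^j_Z(U)$ is taken with supports in $Z_U=Z\times_YU$. By Nisnevich descent, $\HH^j_Z(Y)\cong\HH^j_Z(U)$ if $U\to Y$ is \'etale and $Z_U\cong Z$. We use this excision property in the following standard form.

\begin{lemma}\label{lem:excision}
Let $Z$ be a locally principal closed subscheme of a qcqs scheme $Y$. If $Z$ is the spectrum of a henselian local ring, with closed point $y$, then the map $\HH^j_Z(Y)\to\HH^j_Z(\OO^h_{Y,y})$ is an isomorphism.
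\end{lemma}

\begin{proof}
Let $(U,u)$ be an affine Nisnevich neighbourhood of $y$. Since $Z$ is henselian, the separated \'etale map $Z_U\to Z$ has a section through $u$, whose image is open and closed. Remove the rest of $Z_U$ from $U$, and shrink to an affine open neighbourhood of $u$ on which $Z_U$ is principal. This open still contains the section, because $Z$ is local. So the neighbourhoods such that $Z_U\cong Z$, with $U$ and $U\setminus Z_U$ affine, are cofinal. Excision applies to each of them, and $F$ is finitary.
\end{proof}

\begin{lemma}\label{lem:line}
Let $R$ be a henselian local ring, and $g\in R[t]$ be a primitive polynomial. If $\sigma\in\HH^j(R\{t\})$ vanishes in $\HH^j(R\{t\}[1/g])$, then $\mathrm{ev}_0(\sigma)=0$ in $\HH^j(R)$.
\end{lemma}

\begin{proof}
After replacing $g$ by $tg$, the reduction of $g$ modulo $\m_R$ vanishes at $t=0$ to some order $n\geqslant 1$. By Hensel's lemma \stacks{04GG}, we can write $g=hu$ in $R[t]$, with $h$ monic, $h\equiv t^n$ modulo $\m_R$, and $u(0)\in R^\times$. As $u$ is a unit in $R\{t\}$, the class $\sigma$ lifts to $\HH^j_Z(R\{t\})$, where $Z=\Spec(R[t]/h)$.

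Since $h$ is monic, $Z$ is a divisor of $\PP^1_R$ disjoint from the section $\infty$. It is finite over $R$ and its closed fibre is the single point $(\m_R,t)$, so it is henselian local. By Lemma~\ref{lem:excision}, $\sigma$ is the restriction of a class $\tilde\sigma\in\HH^j(\PP^1_R)$ that vanishes on $\PP^1_R\setminus Z$. Then $\mathrm{ev}_0(\sigma)=0^\ast\tilde\sigma=\infty^\ast\tilde\sigma=0$ by \eqref{eq:P1}.
\end{proof}

\begin{proposition}[Effacement]\label{prop:curve}
Let $V\to R$ be a local map of local rings, with $R$ henselian. Let $A$ be an \'etale algebra over $V[x]=V[x_1,\dots,x_d]$, and $f\in V[x]$ be a primitive polynomial. If $\sigma\in\HH^j(A)$ vanishes in $\HH^j(A[1/f])$, then $\varphi(\sigma)=0$ for every $V$-algebra map $\varphi\colon A\to R$.
\end{proposition}

\begin{proof}
Let $a_r=\varphi(x_r)$, choose an integer $N>\deg f$, and consider the $V$-algebra map
$$\gamma\colon V[x]\longrightarrow R[t],\qquad x_r\longmapsto a_r+t^{N^{r-1}}.$$
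The polynomial $f(a_1+x_1,\dots,a_d+x_d)\in R[x]$ is primitive of degree less than $N$. By uniqueness of expansions in base $N$, the substitution $x_r\mapsto t^{N^{r-1}}$ sends its monomials to distinct powers of $t$. Hence $g=\gamma(f)$ is primitive.

Regard $R\{t\}$ as a $V[x]$-algebra through $\gamma$, and $R$ as one through $\mathrm{ev}_0\circ\gamma=\varphi|_{V[x]}$. These two rings are henselian local, with the same residue field $\kappa$. As $A$ is \'etale over $V[x]$, the $V[x]$-algebra maps from $A$ to $R\{t\}$, to $R$, and to $\kappa$ correspond bijectively \stacks{08HQ}. So there is a map $\psi\colon A\to R\{t\}$ with $\psi(f)=g$ and $\mathrm{ev}_0\circ\psi=\varphi$. The class $\psi(\sigma)$ vanishes on $R\{t\}[1/g]$, and Lemma~\ref{lem:line} gives $\varphi(\sigma)=\mathrm{ev}_0(\psi(\sigma))=0$.
\end{proof}

\section{Vanishing over valuation rings}\label{sec:valuation}

In this section, we prove Theorem~\ref{intro:criterion}, by showing that every class satisfies the hypothesis of Proposition~\ref{prop:curve} for some $f$. We use the following classical facts about a valuation ring $W$.
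\begin{enumerate}
\item[(a)] $W$ is a filtered union of valuation rings of finite rank, namely its intersections with the finitely generated subfields of $\Frac(W)$ \cite[Section~3.4]{EP05}.
\item[(b)] The henselian local rings of an \'etale $W$-algebra are valuation rings \cite[Tags~0ASJ and~0ASK]{Sta}.
\item[(c)] If $W$ is henselian and $c\in W$ is nonzero, then $W[1/c]$ is a henselian valuation ring \cite[Corollary~4.1.4]{EP05}.
\end{enumerate}
The induction in the next proof is modelled on that of \cite[Lemma~3.3]{BK25}.

\begin{lemma}\label{lem:etale}
If $\HH^{j-1}$ and $\HH^j$ vanish on henselian valuation rings, then $\HH^j(B)=0$ for every \'etale algebra $B$ over a valuation ring $W$.
\end{lemma}

\begin{proof}
Since $F$ is finitary and \'etale algebras descend along filtered colimits, we may assume by (a) that $W$ has finite rank. We argue by induction on the rank. In rank zero, $B$ is a finite product of fields, and fields are henselian valuation rings.

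In positive rank, choose $c\in\m_W$ outside the largest non-maximal prime ideal. The valuation ring $W[1/c]$ has smaller rank, so $\HH^j(B[1/c])=0$. It remains to see that $\HH^j_Z(B)=0$ for $Z=\Spec(B/c)$. The underlying space of $Z$ is the closed fibre of $\Spec(B)$, which is finite and discrete. Thus $Z$ is a finite disjoint union of one-point schemes, and these are henselian local. By Zariski descent and Lemma~\ref{lem:excision},
$$\HH^j_Z(B)\cong\bigoplus_{y\in Z}\HH^j_Z(B^h_y).$$
The element $c$ is nonzero in $B^h_y$ by flatness, so $B^h_y$ and $B^h_y[1/c]$ are henselian valuation rings by (b) and (c). The outer terms of the exact sequence
$$\HH^{j-1}(B^h_y[1/c])\longrightarrow\HH^j_Z(B^h_y)\longrightarrow\HH^j(B^h_y)$$
therefore vanish, and so does the middle one.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $F$ be a finitary Nisnevich sheaf satisfying \eqref{eq:P1}, such that $\HH^{j-1}$ and $\HH^j$ vanish on henselian valuation rings. Then $\HH^j(R)=0$ for every henselian local ring $R$ that is ind-smooth over a Pr\"ufer ring $P$.
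\end{theorem}

\begin{proof}
Let $V$ be the localisation of $P$ at the preimage of $\m_R$. This is a valuation ring, and $V\to R$ is local and ind-smooth. Since $F$ is finitary, every element of $\HH^j(R)$ is of the form $\varphi(\sigma)$, for a smooth $V$-algebra $A$, a $V$-algebra map $\varphi\colon A\to R$, and a class $\sigma\in\HH^j(A)$. After inverting an element outside $\varphi^{-1}(\m_R)$, we may assume that $A$ is \'etale over $V[x]=V[x_1,\dots,x_d]$.

Let $W$ be the localisation of $V[x]$ at the multiplicative set of primitive polynomials. Every polynomial is a scalar multiple of a primitive one, so $W$ is a valuation ring (that of the Gauss valuation). By Lemma~\ref{lem:etale},
$$\varinjlim_{f\text{ primitive}}\HH^j(A[1/f])=\HH^j(A\otimes_{V[x]}W)=0.$$
So $\sigma$ vanishes on $A[1/f]$ for some primitive $f$, and $\varphi(\sigma)=0$ by Proposition~\ref{prop:curve}.
\end{proof}

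\begin{remark}
Theorem~\ref{thm:criterion} plays the role of \cite[Corollary~3.13]{BK25}. The latter assumes vanishing in the single degree $j$, and its proof requires a property of $\PP^1$, the Horrocks principle, for the Nisnevich sheafification of $\HH^j$. We neither use nor reprove that statement. Assuming vanishing in two consecutive degrees is what allows us to work with the groups $\HH^j$ themselves.
\end{remark}

\section{Review of motivic and syntomic cohomology}\label{sec:review}

In this section, we state the results that we take as given. Fix a prime number $p$ and integers $i\geqslant0$ and $k\geqslant1$, and abbreviate
$$M(i)=\Z/p^k(i)^{\mot},\qquad S(i)=\Z/p^k(i)^{\syn}.$$

\begin{theorem}[\cite{BL22,EM23,Bou24,Bou25}]\label{thm:review}
The following hold on qcqs schemes.
\begin{enumerate}
\item[\textup{(1)}] $M(i)$ and $S(i)$ are finitary Nisnevich sheaves \textup{(\cite[Theorem~C]{Bou24}, \cite[Section~8.4]{BL22})}.
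\item[\textup{(2)}] For the projection $\pi\colon\PP^1_Y\to Y$, the map
$$\pi^\ast\oplus c_1(\OO(1))\,\pi^\ast\colon M(i)(Y)\oplus M(i-1)(Y)[-2]\longrightarrow M(i)(\PP^1_Y)$$
is an equivalence, where $M(-1)=0$ \textup{(\cite[Theorem~4.7]{Bou25})}.
\item[\textup{(3)}] There is a natural fibre sequence $M(i)\to S(i)\to L_{\cdh}\tau^{>i}S(i)$, whose second map is the canonical one \textup{(\cite[Theorem~5.10]{Bou24})}.
\item[\textup{(4)}] For a henselian local ring $R$ with residue field $\kappa$, the map $\tau^{>i}S(i)(R)\to\tau^{>i}S(i)(\kappa)$ is an equivalence \textup{(\cite{Gab94b} and \cite[Theorem~5.2]{AMMN22}; see \cite[proof of Proposition~2.7]{Bou25} for this form)}.
\end{enumerate}
\end{theorem}

The second map in (3) factors through $L_{\Nis}\tau^{>i}S(i)$, and the fibre of $S(i)\to L_{\Nis}\tau^{>i}S(i)$ is $L_{\Nis}\tau^{\leqslant i}S(i)$. We thus obtain a fibre sequence of Nisnevich sheaves
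\begin{equation}\label{eq:beta}
L_{\Nis}\tau^{\leqslant i}S(i)\xrightarrow{\ \beta\ }M(i)\longrightarrow C,\qquad C=\fib\big(L_{\Nis}\tau^{>i}S(i)\to L_{\cdh}\tau^{>i}S(i)\big).
\end{equation}
The map $\beta$ is the comparison map of \cite[Section~4]{BK25}, and its composite with $M(i)\to S(i)$ is the canonical map. Sheafification and fibres preserve the property of taking values in $\D^{>i}$, so both $L_{\cdh}\tau^{>i}S(i)$ and $C$ have this property.

\section{Proof of the Beilinson--Lichtenbaum comparison}\label{sec:BL}

In this section, we deduce Theorem~\ref{intro:BL} from Theorem~\ref{thm:criterion}. We begin with two known consequences of Theorem~\ref{thm:review}; the second one and its proof are \cite[Lemma~2.13]{Bou25}.

\begin{lemma}\label{lem:known}
Let $R$ be a henselian local ring.
\begin{enumerate}
\item[\textup{(1)}] If $R$ is a valuation ring, then $\HH^j(M(i)(R))=0$ for all $j>i$.
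\item[\textup{(2)}] In general, $\HH^{i+1}(M(i)(R))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Henselian valuation rings are local for the cdh topology \cite[Theorem~2.6]{GK15}, so cdh sheafification does not change the value of a presheaf at $R$. Theorem~\ref{thm:review}\,(3) then gives $M(i)(R)\simeq\tau^{\leqslant i}S(i)(R)$.

(2) Let $\kappa$ be the residue field of $R$. By Theorem~\ref{thm:review}\,(3) and (4), the composite
$$\HH^{i+1}(M(i)(R))\longrightarrow\HH^{i+1}(S(i)(R))\longrightarrow\HH^{i+1}(S(i)(\kappa))$$
is injective. It factors through $\HH^{i+1}(M(i)(\kappa))$, which is zero by (1).
\end{proof}

\begin{theorem}[Beilinson--Lichtenbaum comparison]\label{thm:BL}
For every ind-smooth scheme $X$ over a Pr\"ufer ring, the map
$$\beta\colon\big(L_{\Nis}\tau^{\leqslant i}\Z/p^k(i)^{\syn}\big)(X)\longrightarrow\Z/p^k(i)^{\mot}(X)$$
is an equivalence in $\D(\Z/p^k)$.
\end{theorem}

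\begin{proof}
By Theorem~\ref{thm:review}\,(2), every cohomology class of $M(i)$ on $\PP^1_Y$ has the form $\pi^\ast a+c_1(\OO(1))\,\pi^\ast b$. The line bundle $\OO(1)$ is trivial along the sections $0$ and $\infty$, so both restrictions of this class equal $a$. Thus $M(i)$ satisfies \eqref{eq:P1} in every degree.

Let $R$ be a henselian local ring of an \'etale $X$-scheme. Then $\HH^j(M(i)(R))$ vanishes for $j\geqslant i+2$ by Theorem~\ref{thm:criterion} and Lemma~\ref{lem:known}\,(1), and for $j=i+1$ by Lemma~\ref{lem:known}\,(2). By \eqref{eq:beta} and Theorem~\ref{thm:review}\,(1), the corresponding Nisnevich stalk of $C$ is the cofibre of $\tau^{\leqslant i}S(i)(R)\to M(i)(R)$, so it lies in $\D^{\leqslant i}$. It also lies in $\D^{>i}$, hence is zero.

It follows that $C$ vanishes on the small Nisnevich site of $X$. Indeed, if $C$ takes values in $\D^{\geqslant n}$ on this site, as it does for $n=i+1$, then $\HH^n(C(-))$ is a sheaf of abelian groups with zero stalks, so $C$ takes values in $\D^{\geqslant n+1}$. In particular $C(X)=0$.
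\end{proof}

\section{Comparison with Bloch's cycle complexes}\label{sec:Bloch}

In this section, we recall for completeness how Corollary~\ref{intro:Bloch} follows from Theorem~\ref{thm:BL}. This deduction is due to Bouis and Kundu \cite[Section~6]{BK25}.

On smooth schemes over a Dedekind domain, let $\Z(i)^{\cla}$ be the Zariski sheafification of $z^i(-,\bullet)[-2i]$, and let $\alpha\colon\Z(i)^{\cla}\to\Z(i)^{\mot}$ be the map of \cite[Definition~3.23]{Bou24}. Both are extended to ind-smooth schemes by filtered colimits and Zariski descent. We need two facts about smooth schemes.
\begin{enumerate}
\item[(i)] The map $\alpha$ is a rational equivalence, since its source and target are compatibly identified with the weight-$i$ Adams summand of $\mathrm{K}(-)_{\Q}[-2i]$ \cite[Section~4.1, Lemma~4.11, and Corollary~4.60]{Bou24}.
\item[(ii)] For every prime number $p$, the composite $\F_p(i)^{\cla}\to\F_p(i)^{\mot}\to\F_p(i)^{\syn}$ identifies $\F_p(i)^{\cla}$ with $L_{\Nis}\tau^{\leqslant i}\F_p(i)^{\syn}$. This is the classical Beilinson--Lichtenbaum theorem: see \cite{GL00,GL01,Voe11} and \cite[Section~8]{BMS19} in equal characteristic, and \cite[Theorems~1.2 and~1.3, Corollary~4.4]{Gei04} and \cite[Theorem~5.8 and Example~5.9]{BM23} in mixed characteristic.
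\end{enumerate}

\begin{corollary}\label{cor:Bloch}
For every ind-smooth scheme $X$ over a Dedekind domain and every $i\geqslant0$, the map $\alpha\colon\Z(i)^{\cla}(X)\to\Z(i)^{\mot}(X)$ is an equivalence in $\D(\Z)$.
\end{corollary}

\begin{proof}
Both sides are finitary Zariski sheaves, so we may assume that $X$ is smooth and affine. By (ii) and Theorem~\ref{thm:BL}, the maps to $\F_p(i)^{\syn}$ exhibit both $\F_p(i)^{\cla}$ and $\F_p(i)^{\mot}$ as its truncation in degrees at most $i$, in Nisnevich sheaves on $X$. So $\alpha$ is an equivalence modulo every prime number. It is a rational equivalence by (i), hence an equivalence.
\end{proof}

\end{document}
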